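# A Bounded Lyapunov Potential for Class B Lasers with Spontaneous Emission Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the potential that governs the stationary fluctuations of a class B laser with gain saturation and spontaneous emission noise, in the limit of weakly damped relaxation oscillations. It is an explicit, bounded function of the Toda energy, and its height is a pure number between 1.64 and 1.75. We prove that it gives the exponential order of the stationary probabilities, in whatever order the noise and the damping tend to zero. The phase of the field has a noise-sustained drift, which we obtain in closed form and whose activation energy is the height of the potential. Without noise, we derive the time dependence of the potential and of the oscillation period. The semi-empirical exponential law proposed for the period is recovered at small amplitude, while at large amplitude the decay is three times slower.

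## I. Introduction

A Lyapunov potential is most useful when it does two things: it decreases along the deterministic motion, and it fixes the stationary probabilities once noise is added. Mayol, Toral and Mirasso [1] used such a function for class A lasers and calculated from it a noise-sustained drift of the phase. For class B lasers they found a potential $V$ that includes gain saturation and the mean spontaneous power, but it is valid only without noise. They also left the time dependence of $V$ underived and proposed a semi-empirical law for the oscillation period. We treat both questions.

Most work on class B lasers starts from the observation of Oppo and Politi [2] that the rate equations describe a weakly damped Toda oscillator. Approximations to its transient are given in [2,3]. With noise, Morsch, Risken and Vollmer [4] studied the two-dimensional Fokker–Planck equation. Paoli, Politi and Arecchi [5], in the work closest to ours, reduced the statistics to a one-dimensional equation. Ogawa [6] gave a related Toda description, and Lien et al. [7] measured the photon distribution. More recently, simulations have shown that the Ginzburg–Landau potential fails for these lasers [8], and a WKB theory has been developed for the first intensity peak [9].

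Averaging over the oscillations is an idea that goes back to Kramers [10,11]. We do not claim it as new, and the density in Theorem 2 below solves an averaged equation of the kind derived formally in [5]. Such a reduction leaves two problems. First, it sends the damping to zero at fixed noise, whereas in an ordinary laser the noise is much the smaller parameter. Second, it breaks down near zero intensity, where the Toda energy is infinite and the noise is not a small perturbation. That is the region which determines the phase drift. Our main result, Theorem 1, deals with both problems for the full rate equations. To our knowledge this theorem, the convergence proof in Theorem 2 and the formula for the drift are new. The proofs use perturbed test functions, a standard device [12].

Section II introduces the model and the potential. Section III treats the laser with noise, and Section IV the deterministic transient. Section V summarizes the results.

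## II. Potentials and Lyapunov Functions: The Toda Limit

We use the dimensionless intensity $y=|E|^2$, carrier number $z$ and time $\tau$ of [1], and write $s$ for their $\bar s$. Restoring the complex white noise in the field equation gives the Itô equations

$$
\begin{aligned}
dy&=[2(w-1)y+r]\,d\tau+\sqrt{2ry}\,dB_1,\qquad dz=(a-bz-wy)\,d\tau,\\
d\phi&=\alpha(w-1)\,d\tau+\sqrt{r/(2y)}\,dB_2 .
\end{aligned}\tag{1}
$$

Here $w=z/(1+sy)$, $r=cz+d$, and $B_1,B_2$ are independent Wiener processes. We take $a>b>0$, $s\ge0$, $c\ge0$ and $d>0$. Dropping $dB_1$ and $dB_2$ gives the equations of [1].

The strip $0\le z\le a/b$ is invariant, and the drift of $y+2z$ is $r+2a-2y-2bz$. Using powers of $y+2z$ as Lyapunov functions shows that a stationary law $P$ of $(y,z)$ exists and that all its moments are finite. Our results hold for any stationary law, and $\langle\cdot\rangle$ denotes its average. As in [1], the phase drift is the mean of the drift term of $\phi$:

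$$\delta\omega=\alpha\langle w-1\rangle .$$

Define

$$
\epsilon=\sqrt{2(a-b)},\quad m=\frac{b}{a-b},\quad \lambda=\frac{m+1}{2}+s,\quad \rho=\epsilon^2\lambda,\quad \theta=\frac{c+d}{(a-b)\rho}.\tag{2}
$$

To leading order, $\epsilon$ is the relaxation frequency and $\rho=a+2s(a-b)$ is the damping rate without spontaneous emission. The noise strength is $\theta$. The example of [1] has $\epsilon=0.1$ and $\theta\approx2.5\times10^{-4}$.

We keep $m$, $s$ and $c/d$ fixed and $\theta$ bounded. The letter $C$ denotes positive constants independent of $\epsilon$ and, unless stated otherwise, of $\theta$.

Put $y=\epsilon^2u/2$, $z=1+\epsilon x/2$ and $t=\epsilon\tau$. The generator of $(u,x)$ is exactly

$$L=ug\,\partial_u+f\,\partial_x+\nu n\,\partial_u(u\,\partial_u),\tag{3}$$

where

$$
g=x-s\epsilon v,\quad f=1-v-\frac{\epsilon mx}{2},\quad v=z\tilde u,\quad \tilde u=\frac{u}{1+s\epsilon^2u/2},\quad \nu=\epsilon\lambda\theta,\quad n=\frac r{c+d}.
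$$

We shall also use $g=2(w-1)/\epsilon$ and $ug=\tilde u(x-s\epsilon u)=2(v-u)/\epsilon$. On the strip, $\epsilon|x|$, $\epsilon|g|$, $v/u$, $n$ and $1/n$ are at most $C$. Stationarity gives

$$\langle LQ\rangle=0\tag{4}$$

for every $Q$ that is $C^2$ up to $u=0$ and has derivatives of polynomial growth.

With $q=\ln u$, the generator at $\epsilon=0$ is the Toda flow $X_0=x\partial_q+(1-e^q)\partial_x$. It conserves

$$H=\tfrac12x^2+e^q-1-q .$$

Expanding the potential of [1] gives $V-V_{st}=\frac14\epsilon^2[H+O(\epsilon)]$ on bounded sets of the $(q,x)$ plane. For the orbit $H=h$, let

$$T(h)=\oint dt,\qquad J(h)=\iint_{H\le h}dq\,dx,\qquad K(h)=\iint_{H\le h}e^{-q}\,dq\,dx .$$

Thus $T$ is the period, $J$ is the action and $J'=T$.

For any vector field $X$, the divergence theorem gives $\oint XH\,dt=\iint_{H\le h}\operatorname{div}X$. The choice $X=\partial_q$ gives $\oint(u-1)\,dt=0$, and integration over $h$ gives $\iint_{H\le h}u=J$. The fields $x\partial_x$, $ux\partial_x$, $(u-1)\partial_q$ and $(1-1/u)\partial_q$ then give

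$$\oint x^2dt=\oint ux^2dt=\oint(u-1)^2dt=J,\qquad \oint\frac{(u-1)^2}{u}dt=K.\tag{5}$$

Since $K'=\oint dt/u$, the last identity says that $K'=K+T$. Hence

$$K(h)=\int_0^he^{h-h'}T(h')\,dh',\qquad J\le K\le e^hJ.\tag{6}$$

The potential of the noisy laser will be $\Phi(H)$, where

$$\Phi(h)=\int_0^h\frac{J(h')}{K(h')}\,dh',\qquad \Phi_\infty=\Phi(\infty).\tag{7}$$

To examine it, define an increasing function $q(\xi)$ by $e^q-1-q=\xi^2/2$. Then $T=\int_0^{2\pi}q'(\sqrt{2h}\sin\vartheta)\,d\vartheta$, which is smooth up to $h=0$. Near zero, $q'=1-\xi/3+\xi^2/12+\dots$. Also $q'\sim|\xi|$ as $\xi\to-\infty$, and $q'\to0$ as $\xi\to+\infty$. Therefore

$$T=2\pi+\frac J{12}+O(J^2)\quad(h\to0),\qquad T\sim2\sqrt{2h}\sim(12J)^{1/3}\quad(h\to\infty).\tag{8}$$

It follows that $\Phi$ is smooth, $0<\Phi'\le1$, $\Phi'(0)=1$, and $\Phi_\infty$ is finite.

By Schaaf's criterion [13], the period of $\ddot q+\mathcal F(q)=0$ increases with the energy if $\mathcal F'>0$ and $5\mathcal F''^2>3\mathcal F'\mathcal F'''$. This holds for $\mathcal F=e^q-1$. Equation (6) and Chebyshev's integral inequality then give $2\pi(e^h-1)\le K\le J(e^h-1)/h$. Expand $1/(e^h-1)$ in powers of $e^{-h}$ and use Stirling's inequality together with

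$$\int_0^\infty e^{-jh}T\,dh=\iint e^{-jH}dq\,dx=\sqrt{2\pi/j}\;e^jj^{-j}\,\Gamma(j).\tag{9}$$

The result is

$$\frac{\pi^2}{6}\le\Phi_\infty\le\sum_{j\ge1}\frac{e^{1/(12j)}}{j^2}<1.75 .\tag{10}$$

We need two further tools. First, let $S_t$ be the Toda flow and $\bar\gamma$ the orbit average of a smooth function $\gamma$. Integration by parts shows that

$$\chi=\frac1T\int_0^Tt\,\gamma\circ S_t\,dt\qquad\text{solves}\qquad X_0\chi=\gamma-\bar\gamma .\tag{11}$$

The function $\chi$ is smooth, and it vanishes to second order at the origin if $\gamma$ does.

Second, $g=f=0$ at a point $(q,x)=(0,s\epsilon)+O(\epsilon^2)$. In coordinates centred exactly there, and on bounded sets,

$$L=X_0+\epsilon X_1+\epsilon^2R+\nu[1+O(\epsilon)]e^{-q}\partial_q^2,\qquad X_1=-s(e^q-1)\partial_q-\tfrac12(m+e^q)x\partial_x.\tag{12}$$

Here $R$ is a uniformly smooth vector field that vanishes at the origin. By (5), $\oint X_1H\,dt=-\lambda J$. Carrier decay, stimulated emission and gain saturation thus all dissipate in proportion to the action.

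## III. Class B Lasers with Noise

### A. Exact relations

Define $p=-\langle g\rangle/\nu$, so that

$$\delta\omega=-\tfrac12\alpha\rho\,\theta\,p .\tag{13}$$

Applying (4) to $Q=\int_0^u(1-e^{-\mu u'})\,du'/u'$ gives, for every $\mu>0$,

$$\nu p=\langle e^{-\mu u}(\nu\mu n-g)\rangle .\tag{14}$$

For large $\mu$ the integrand is positive, so $p>0$. The drift is therefore nonzero, with sign opposite to $\alpha$, whenever $\alpha\ne0$.

The choice $\mu=1/\delta+C/(\epsilon\nu)$ makes $\nu\mu n-g\ge\nu n/\delta$, which yields

$$P(u\le\delta)\le C\delta\,p\,\exp\frac{C\delta}{\epsilon^2\theta}.\tag{15}$$

In particular $P(u=0)=0$. Letting $\mu\to\infty$ in (14) now gives $p=\lim\mu\langle ne^{-\mu u}\rangle$. So $p$ is the probability density at zero intensity, weighted by $n$.

With $G=1+u+x^2/2$, direct calculation gives

$$LG=x-\epsilon D_0+\nu n,\qquad L\ln u=g,\qquad LH=\epsilon(\lambda\theta n-D),\tag{16}$$

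where $D_0=\frac12(m+\tilde u)x^2+su\tilde u\ge0$ and $D=D_0-sv$. Since $\langle LH\rangle=\langle LG\rangle-\langle g\rangle=\nu p$, we obtain the energy balance

$$p=\langle n\rangle-\frac{\langle D\rangle}{\lambda\theta}.\tag{17}$$

### B. Stationary probabilities and phase drift

**Theorem 1 (weak noise).** *Let $\epsilon\to0$ and $\theta\to0$ in any manner. For every Borel set $\mathcal B$ of the $(q,x)$ plane, with interior $\mathcal B^\circ$,*

$$-\inf_{\mathcal B^\circ}\Phi(H)\le\liminf\theta\ln P(\mathcal B)\le\limsup\theta\ln P(\mathcal B)\le-\inf_{\mathcal B}\Phi(H).\tag{18}$$

*Moreover $\theta\ln p\to-\Phi_\infty$, that is,*

$$\delta\omega=-\alpha\rho\,\exp\left[-\frac{\Phi_\infty+o(1)}{\theta}\right].\tag{19}$$

**Theorem 2 (finite noise).** *Let $\epsilon\to0$ at fixed $\theta>0$. Then $P$ converges weakly to*

$$P_0=Z^{-1}\exp\left[1-u-\frac{x^2}2-\frac{\Phi(H)}\theta\right]du\,dx,\qquad Z=\int_0^\infty Te^{-h-\Phi/\theta}dh .\tag{20}$$

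*The drift and the intensity fluctuations are given by*

$$p\to p_0=\frac{\sqrt{2\pi}}{Z}\,e^{1-\Phi_\infty/\theta},\qquad \frac{\langle y^2\rangle}{\langle y\rangle^2}\to1+\theta(1-p_0).\tag{21}$$

Equations (13) and (21) are the class B counterpart of the class A drift formula of [1]. For small $\theta$ one has $Z\sim2\pi\theta$, so the limiting drift is asymptotic to $-\alpha\rho\,e^{1-\Phi_\infty/\theta}/\sqrt{8\pi}$.

The weight $e^{-H/\theta}$ suggested by the deterministic potential agrees with (18) only near the minimum. It assigns arbitrarily large exponents to tall spikes and deep dropouts. By (10) and (18), the true exponent stays below $1.75/\theta$ for any fixed height or depth. Physically, a large oscillation passes through a very low intensity, where a small change of the field changes $H$ appreciably.

### C. Proof of Theorem 1

Let $k\ge0$ be smooth and bounded, and set $\Psi(h)=\int_0^hk$ and $F'=e^{\Psi/\theta}$. For any function $W$,

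$$LF(W)=F'(W)\,\mathcal MW,\qquad \mathcal MW=LW+\epsilon\lambda n\,k(W)\,u(\partial_uW)^2 .\tag{22}$$

We construct functions $W$ for which $\mathcal MW$ has a definite sign. Constants may depend on $k$ and on the numbers $\eta$ and $M$ below, which are fixed before $\epsilon$ and $\theta$ are taken small.

*Inner function.* In the centred coordinates of (12), apply (11) to $\gamma=-X_1H-\lambda k(H)(e^q-1)^2e^{-q}$ and put $W_{in}=H+\epsilon\chi$. Both $H$ and $\chi$ vanish to second order at the centre, and $X_1$ and $R$ vanish there. Hence $W_{in}=H[1+O(\epsilon)]$ on bounded sets, and (5) gives

$$\mathcal MW_{in}=\epsilon\lambda\left[\theta+(k-\Phi')\frac KT+O\big(\epsilon(\theta+H)\big)\right].\tag{23}$$

Note that $K/T\ge H/C$ on bounded sets. From now on we return to the original coordinates.

*Matching.* If $W=H+\epsilon\chi+O(\epsilon^2)$ in $C^2$ on a shell $M\le H\le M+1$, then

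$$\mathcal MW=\epsilon\left[\lambda\theta-D+X_0\chi+\lambda k(H)\frac{(u-1)^2}u\right]+O(\epsilon^2).$$

The bracket is affine in $\chi$, and $X_0$ commutes with multiplication by functions of $H$. Suppose two such functions both satisfy $\mathcal MW\ge\epsilon/C$, or both satisfy $\mathcal MW\le-\epsilon/C$. Interpolating between them with a smooth cutoff in $H$ then preserves the inequality, with a larger $C$.

*Upper bounds.* Fix $\eta>0$. Choose $k$ with compact support in $(0,\infty)$ such that $k<\Phi'$ and $\Psi(\infty)>\Phi_\infty-\eta$. Then $\Phi-\eta<\Psi\le\Phi$. For large $H$ take

$$W_{out}=H+\epsilon x\psi(u),\qquad \psi=\frac m2\,\frac{u-1}{u+1}.$$

We have $0\le u\psi'\le m/4$ and $v=\tilde u+\epsilon x\tilde u/2$, while $vu\psi'$ and $(u\psi')'$ are bounded. For small $\epsilon$ it follows that

$$
\begin{aligned}
D-L(x\psi)&\ge\left(\frac m4+\frac{\tilde u}2\right)x^2+s\tilde u(u-1)+(\tilde u-1)\psi-C\epsilon|x|(1+\tilde u)\\
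&\ge\frac m8x^2+\big[s\tilde u(u-1)+(\tilde u-1)\psi-C\epsilon(1+\tilde u)\big].
\end{aligned}
$$

The last bracket is bounded below. It is at least $m/8$ for $u$ near zero, and also for $u\ge3$, where $\tilde u\ge2$ and $\psi\ge m/4$. So the right side is at least $m/8$ on $\{H\ge M\}$ if $M$ is large. Since $W_{out}\ge H-C$, we can also arrange that $k(W_{out})=0$ there. By (16), $\mathcal MW_{out}\le-\epsilon/C$ on this set for small $\theta$.

Match $W_{out}$ to $W_{in}$. By (23), the resulting $W$ satisfies $\mathcal MW\le-\epsilon/C$ for $H\ge\eta$ and $\mathcal MW\le C\epsilon$ elsewhere. As $F$ is linear for large arguments, $F(W)+e^{\Psi(\infty)/\theta}\ln u$ is admissible in (4). Thus $\langle LF(W)\rangle=e^{\Psi(\infty)/\theta}\nu p$. On $\{H<\eta\}$ we have $\Psi(W)\le2\eta$, so

$$\lambda\theta p\,e^{\Psi(\infty)/\theta}+C^{-1}\big\langle e^{\Psi(W)/\theta}\,\mathbf 1_{H\ge\eta}\big\rangle\le Ce^{2\eta/\theta}.$$

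For fixed $h>\eta$ and small $\epsilon$, $H\ge h$ implies $W\ge h-\eta$. Therefore

$$\theta p\le Ce^{-(\Phi_\infty-3\eta)/\theta},\qquad P(H\ge h)\le Ce^{-(\Phi(h)-4\eta)/\theta}.\tag{24}$$

Since $\eta$ is arbitrary, both upper bounds follow. In particular $P(H\le h)\to1$ for every $h>0$.

*Lower bound in (18).* Now choose $k=\Phi'+\eta(1+h)^{-2}$, extended smoothly and nonnegatively to negative arguments. Then $\Psi\le\Phi+\eta$. By (23), $\mathcal MW_{in}\ge\nu/2$ on any fixed bounded set.

Fix $h>0$. Multiply $F'$ by a smooth cutoff that falls from 1 at $h$ to 0 at $h+\eta$. Apply (4) to the resulting function of $W_{in}$, continued outward as a constant. This gives

$$\frac\nu2\,P(H\le h/2)\le C\nu\,e^{\Psi(h+\eta)/\theta}\,P(|H-h|\le2\eta).$$

The shell $|H-h|\le2\eta$ thus has probability at least $C^{-1}e^{-(\Phi(h)+2\eta)/\theta}$.

Suppose $\mathcal B^\circ$ meets the orbit $H=h$. For small $\eta$ there are $t_0,t_1>0$ such that every Toda trajectory in the shell spends at least a time $t_0$ of $[0,t_1]$ in a fixed compact subset of $\mathcal B^\circ$. On $[0,t_1]$ the process converges in probability to the Toda flow as $\epsilon\to0$, uniformly over starting points in the shell. By stationarity, $t_1P(\mathcal B)\ge\frac12t_0P(|H-h|\le2\eta)$. This completes (18).

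*Lower bound on $p$.* We keep the same $k$ and continue $W_{in}$ to all energies, including those at which averaging fails. Let $\ell=\ln(1+1/u)$, so that $\ell\le H+1$. Take

$$W_{out}=e^{\zeta}Y,\qquad Y=H-\epsilon Ax\ell,\qquad \zeta=-\epsilon\Lambda\left(x+\frac{\epsilon u}2\right),$$

with constants $\Lambda$ and $A$ to be chosen. From (3),

$$L\zeta=\epsilon\Lambda\left(u-1+\frac{\epsilon mx}2-\frac{\epsilon\nu n}2\right)\ge\epsilon\Lambda(u-2-m),$$

$$L(x\ell)=f\ell-\frac{xg}{1+u}+\frac{\nu nx}{(1+u)^2}\le-\frac{x^2}{1+u}+C(1+\ell).$$

For $H\ge1$ we have $D\le C(1+u)H$. The cross term $2\nu nu\,\partial_uY\partial_u\zeta$ is $O(\epsilon^3(1+u))$, and the term $\nu nuY(\partial_u\zeta)^2$ has the sign of $Y$. Where $H\ge1$ and $Y\ge0$ we therefore have, for small $\epsilon$,

$$\frac{e^{-\zeta}}{\epsilon}LW_{out}\ge-C_0(1+u)H+\frac{Ax^2}{1+u}+\Lambda Y(u-2-m)-C_0A(1+\ell),\tag{25}$$

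with $C_0$ independent of $A$ and $\Lambda$. Put $U=5+2m$ and

$$\Lambda=4(C_0+1),\qquad A=(1+U)\big[1+C_0(1+U)+2\Lambda(2+m)\big].$$

Choose a large constant $C_1$ and then a large $M$. We divide $\{H\ge M\}$ into three regions.

1. *$u\ge\epsilon^3$ and $\ell\le H/C_1$.* Since $\epsilon|x|\le C$, we have $H/2\le Y\le2H$. If $u\ge U$, then $u-2-m\ge(1+u)/2$. If $u\le U$, then $x^2\ge H$. In either case the first three terms of (25) sum to at least $H$, and the last is at least $-H/2$. Hence $\mathcal MW_{out}\ge\epsilon e^\zeta H/2$.

2. *$u\ge\epsilon^3$ and $\ell>H/C_1$.* Here $u\le2e^{-H/C_1}$ and $H=O(\ln(1/\epsilon))$. Thus $\zeta$ and $\epsilon x$ tend uniformly to zero, $W_{out}=H[1+o(1)]$, and $|u\partial_uW_{out}|\ge\frac12$. Equations (22) and (25) give
$$\mathcal MW_{out}\ge\epsilon\big[-CH+C^{-1}\eta H^{-2}e^{H/C_1}\big],$$
with $C$ independent of $M$. This is at least $\epsilon$ when $M$ is large.

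3. *$u<\epsilon^3$.* In both $H$ and $\ell$, replace $\ln u$ by $\ln\epsilon^3+\beta(u/\epsilon^3)$, where $\beta$ is smooth on $[0,\infty)$ and equals the logarithm on $[1,\infty)$. Then $u\partial_uW_{out}=O(1)$, $\partial_xW_{out}=O(\epsilon^{-1})$ and $\partial_u(u\partial_uW_{out})=O(\epsilon^{-3})$. Hence $\mathcal MW_{out}\ge LW_{out}\ge-C\epsilon^{-2}$.

Match $W_{out}$ to $W_{in}$. The function $F(W)$ is now admissible in (4). We have $\mathcal MW\ge0$ for $u\ge\epsilon^3$, and $F'(W)\mathcal MW\ge\nu/2$ for $H\le M$. Using (15) with $\delta=\epsilon^3$,

$$\frac\nu2P(H\le M)\le C\epsilon^{-2}e^{(\Phi_\infty+\eta)/\theta}P(u\le\epsilon^3)\le C\epsilon\,p\,e^{(\Phi_\infty+\eta+C\epsilon)/\theta}.$$

Therefore $p\ge C^{-1}\theta\,e^{-(\Phi_\infty+\eta+C\epsilon)/\theta}$. Together with (24), this proves (19). ∎

### D. Proof of Theorem 2

In this subsection constants may depend on $\theta$. We write $x_\pm=\max(\pm x,0)$. To pass to the limit in (17) we need bounds that are uniform in $\epsilon$.

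*Low intensities.* For functions of $x$ alone, (4) says that $\langle\psi(x)f\rangle=0$ for every continuous $\psi$. In particular

$$\langle v\rangle\le1+m,\qquad \langle x_+^6\tilde u\rangle\le\langle x_+^6v\rangle\le\langle x_+^6\rangle .\tag{26}$$

For any smooth $F$ that is constant at large arguments, (4) and (16) give

$$\left\langle F'(H)(\lambda\theta n-D)+\lambda\theta nF''(H)\frac{(u-1)^2}u\right\rangle=0 .\tag{27}$$

Take $F$ concave with $0\le F'\le1$, and let $-F''$ increase to $(1+h)^{-2}$. Since $-D\le sv$,

$$\left\langle\frac{(u-1)^2}{u(1+H)^2}\right\rangle\le C .\tag{28}$$

*Positive $x$.* Apply (4) to $x_+^5\ell_\delta$, where $\ell_\delta=\ln[(1+u)/(\delta+u)]$ and $0<\delta<1$. We have $0\le\ell_\delta\le\ell$ and $(u\ell_\delta')'\le1$, and $f\le1$ for $x\ge0$. Letting $\delta\to0$ gives

$$\left\langle\frac{x_+^6}{1+u}\right\rangle\le C\langle x_+^4(1+\ell)\rangle .$$

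For small $\epsilon$ one has $1\le5/(1+u)+\tilde u/2$. By (26), $\langle x_+^6\rangle$ is then at most ten times the left side, so $\langle x_+^6\rangle\le C_2\langle x_+^4(1+\ell)\rangle$ for some constant $C_2$.

The region $x^2\ge2C_2(1+\ell)$ contributes at most $\frac12\langle x_+^6\rangle$ to the right side. Elsewhere the integrand is at most $C(1+\ell)^3$. This is bounded for $u\ge\frac12$. For $u<\frac12$ it is at most $C/[u(1+H)^2]$, because there $H\le C(1+\ell)$. By (28), $\langle x_+^6\rangle\le C$.

*Moments of $G$.* Apply (4) to $G^{7/2}$ and to $xG^{5/2}$. By (16),

$$\langle G^{5/2}(x_-+\epsilon D_0)\rangle\le\langle G^{5/2}(x_++C)\rangle,\qquad \langle G^{5/2}v\rangle\le C\langle G^{5/2}(1+\epsilon D_0)\rangle .$$

For $\epsilon\le1$ we also have $u\le4(v+\epsilon D_0)$. Indeed, if $s\epsilon^2u/2\ge1$, then $\epsilon su\tilde u\ge u/\epsilon$. Otherwise $\tilde u\ge u/2$. In that case $z\ge\frac12$ gives $v\ge u/4$, while $z<\frac12$ gives $|x|>1/\epsilon$ and $\epsilon D_0\ge u/(4\epsilon)$.

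Since $G^{1/2}\le1+u+|x|$, these inequalities imply $\langle G^3\rangle\le C\langle G^{5/2}(1+x_+)\rangle$. Hölder's inequality gives

$$\langle G^3\rangle\le C .\tag{29}$$

*The limit.* By (28) and (29), the laws $P$ are tight in the $(q,x)$ plane. Any limit point satisfies $\langle X_0Q\rangle=0$ for smooth $Q$ of compact support. It is therefore invariant under the Toda flow and determined by its law of $H$, which we write as $T(h)\,\varpi(dh)$. Passing to the limit in (27) and using (5),

$$\int\big[(\theta T-J)F'+\theta KF''\big]\,\varpi(dh)=0 .$$

On $(0,\infty)$ this is the distributional equation $\theta(K\varpi)'=(\theta T-J)\varpi$. Since $K'=K+T$, its solutions are the multiples of $e^{-h-\Phi/\theta}dh$. This part contributes zero also when $F'(0)\ne0$, because $K(0)=0$. Hence there is no atom at $h=0$. The limit is $Z^{-1}e^{-H-\Phi(H)/\theta}dq\,dx$, which is (20).

As $|D|\le CG^2$, the bound (29) allows us to pass to the limit in (17):

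$$p\to\frac1Z\int_0^\infty\left(T-\frac J\theta\right)e^{-h-\Phi/\theta}dh=\frac1Z\Big[Ke^{-h-\Phi/\theta}\Big]_0^\infty .$$

By (6) and (9), $Ke^{-h}\to e\sqrt{2\pi}$, which gives $p_0$. Finally, (5) and (29) give $\langle u\rangle\to1$ and $\langle(u-1)^2\rangle\to Z^{-1}\int Je^{-h-\Phi/\theta}dh=\theta(1-p_0)$. ∎

## IV. Class B Lasers without Noise

We now drop the random terms in (1) and keep the mean spontaneous power, as in [1]. The equations are $dq/dt=g+\nu ne^{-q}$ and $dx/dt=f$, and $\theta=0$ is allowed. By the implicit function theorem, the fixed point lies at $(0,\epsilon(s-\lambda\theta))+O(\epsilon^2)$. In this section $q$, $x$ and $H$ are measured from it.

**Theorem 3.** *Fix $h_0$ and let $H\le h_0$ initially. For small $\epsilon$ there is a Lyapunov function $W=H[1+O(\epsilon)]$ such that, uniformly for all $\tau\ge0$,*

$$\frac{d}{d\tau}J(W)=-\rho\,[J(W)+\theta K(W)]\,[1+O(\epsilon)].\tag{30}$$

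*The time $\tau$ from an intensity peak to the next one is $[T(W)+O(\epsilon)]/\epsilon$.*

*Proof.* The vector field is $X_0+\epsilon X_2+\epsilon^2R$, where $X_2=X_1-\lambda\theta(1-e^{-q})\partial_q$ and $R$ vanishes at the origin. By (5), $\oint X_2H\,dt=-\lambda(J+\theta K)$. Apply (11) to $\gamma=-X_2H$ and put $W=H+\epsilon\chi$. On $\{H\le h_0+1\}$,

$$\frac{dW}{dt}=-\epsilon\lambda\,\frac{J+\theta K}{T}+O(\epsilon^2H).$$

The quotient is smooth and comparable to $H$. The error is thus relatively $O(\epsilon)$, and so is the effect of evaluating the quotient at $W$ instead of $H$. In particular $W$ decreases, and the trajectory never leaves this set. Multiplying by $J'=T$ gives (30).

Over one turn, Gronwall's inequality keeps the trajectory within $O(\epsilon\sqrt H)$ of a Toda trajectory. The peaks are the zeros of $dq/dt$ with $q>0$, and near them $|d^2q/dt^2|\ge\sqrt H/C$. Their times $t$ therefore shift by $O(\epsilon)$. ∎

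When $\theta e^{h_0}\ll1$, the term $\theta K$ is negligible by (6), and

$$J(\tau)=J(0)\exp\big\{-\rho\tau\,[1+O(\epsilon+\theta e^{h_0})]\big\}.\tag{31}$$

So the quantity that decays exponentially at every amplitude is the action. Let $T_{st}=2\pi$. In the limit $\epsilon\to0$, Eq. (8) then gives two regimes:

- At small amplitude, $V-V_{st}$ and $T-T_{st}$ are both proportional to $J$ and decay as $e^{-\rho\tau}$. This is the semi-empirical law of [1].
- At large amplitude, $V-V_{st}\propto J^{2/3}$ decays as $e^{-2\rho\tau/3}$, and $T\propto J^{1/3}$ decays as $e^{-\rho\tau/3}$. The semi-empirical law overestimates the decay rate of the period by a factor of three.

Equation (30) covers the crossover between these regimes. It also gives the extra damping due to the mean spontaneous power, whose relative size is $\theta/\Phi'(W)$.

## V. Summary

We have extended the potential description of class B lasers to the case with spontaneous emission noise. The potential $\Phi(H)$ is bounded, and gain saturation enters it only through the noise scale $\theta$. It gives the exponential order of the stationary probabilities however the noise and the damping tend to zero. The phase drift is exactly proportional to a weighted density at zero intensity. We have evaluated it in closed form for weak damping and proved that its activation energy is the height $\Phi_\infty$.

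The two functions $J$ and $K$ that define $\Phi$ also govern the deterministic transient. They give a derived law for the potential and the period in place of the semi-empirical one.

The relations of Section III A are exact at any damping. The three theorems are asymptotic in $\epsilon$, and we have not found a closed potential at finite damping. Noise in the carrier equation has not been included.
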